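\documentclass[11pt,reqno]{amsart}
\usepackage[hscale=0.70,vscale=0.775,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\fm{\mathfrak{m}}
\def\Om{\Omega}
\def\om{\omega}
\def\KR{\mathrm{KR}}
\def\wt{\widetilde}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\coker}{coker}
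\DeclareMathOperator{\Sym}{Sym}

\title{The complex Plateau problem without the Calabi--Yau condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the solution of the complex Plateau problem for a strongly pseudoconvex
CR manifold $M$ of dimension $2n-1\ge5$ has smooth normalization if and only if the
Du--Gao--Yau invariant $g^{(\wedge^n1)}(M)$ and the Kohn--Rossi group $H^{0,1}_\KR(M)$
vanish. This extends a theorem of de~Fernex from Calabi--Yau boundaries to arbitrary ones.
The second condition cannot be omitted, so that a conjecture of Du fails in every
dimension $n\ge3$. In these dimensions we also show that two integers attached to the link
decide whether a normal isolated singularity is a smooth point.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected strongly pseudoconvex CR manifold of dimension $2n-1\ge3$
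lying on the boundary of a bounded strongly pseudoconvex domain in $\C^N$. By the work of
Harvey and Lawson \cite{HL75,HL00}, $M$ bounds a unique analytic variety $V$, its Stein
filling, which is regular along $M$ and has finitely many singular points. The regularity
part of the complex Plateau problem asks for invariants of $M$ that tell whether there are
any such points. Since $V$ and its normalization $\wt V$ have the same boundary, the
question is really about $\wt V$.

For $N=n+1\ge4$, Yau \cite{Yau81} showed that the Kohn--Rossi groups $H^{p,q}_\KR(M)$ with
$1\le q\le n-2$ are such invariants. Work in higher codimension has centered on the integer
\[
g^{(\wedge^p1)}(M):=\dim\coker\big(\wedge^p\Gamma_h(M,\widehat T(M)^*)\to
\Gamma_h(M,\wedge^p\widehat T(M)^*)\big),
\]
which counts the holomorphic $p$-forms on $M$ modulo sums of products of holomorphic
$1$-forms. It was defined by Du and Yau \cite{DY12} for $p=n=2$ and by Du, Gao and Yau
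\cite{DGY16} in general, and it vanishes if $\wt V$ is smooth. Yau for $n=2$ (see
\cite{DG14}) and Du for all $n$ \cite{Du17} conjectured that, conversely, every singular
point of $\wt V$ makes a positive contribution to $g^{(\wedge^n1)}(M)$.

For $n=2$ this is known for quasi-homogeneous singularities \cite{DY12}, rational
singularities \cite{DG14}, and complete intersections \cite{dF18}. For $n\ge3$, all the
results we know of require the canonical sheaf of $\wt V$ to be invertible. Gorenstein
threefolds are treated in \cite{DGY16} and complete intersections in \cite{Du17}. The
strongest result is due to de~Fernex \cite{dF18}: if $n\ge3$ and $M$ is Calabi--Yau, or
more generally if the canonical sheaf of $\wt V$ is invertible, then $\wt V$ is smooth
exactly when $g^{(\wedge^n1)}(M)=0$.

Our main theorem answers the question for all $n\ge3$, with no hypothesis on the canonical
bundle or on the codimension.

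\begin{introtheorem}
\label{th:Plateau}
Let $M$ be a compact connected strongly pseudoconvex CR manifold of dimension $2n-1\ge5$
lying on the boundary of a bounded strongly pseudoconvex domain in $\C^N$. The
normalization of the Stein filling of $M$ is smooth if and only if
\[
g^{(\wedge^n1)}(M)=0\quad\text{and}\quad H^{0,1}_\KR(M)=0.
\]
\end{introtheorem}

When the canonical sheaf is invertible the first condition implies the second, and we
recover de~Fernex's theorem (Remark~\ref{rmk:CY}). In general both are needed. The second
holds for every hypersurface $V$ of dimension $n\ge3$, and the next theorem shows that the
first is not sufficient either.

\begin{introtheorem}
\label{th:examples}
For every $n\ge2$ there is a singular normal $n$-dimensional germ with an isolated
singularity whose link $M$ satisfies $g^{(\wedge^p1)}(M)=0$ for $2\le p\le n$. For $n\ge3$
one can take the cone over the Segre embedding of $A\times\P^{n-2}$, where $A$ is a smooth
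plane cubic, and then $\dim H^{0,1}_\KR(M)=1$. For $n=2$ one can take $M$ to be a rational
homology sphere.
\end{introtheorem}

Thus the conjectures of Yau and Du fail in every dimension. For $n=2$, a counterexample is
also provided by the singular surface with free tangent sheaf announced in a recent preprint
of OpenAI \cite{OAI26}, whose exceptional curve has genus $21$. Our surface does not rely on
that result. It has only rational exceptional curves, and since it is not Gorenstein it has
no bearing on the Zariski--Lipman conjecture.

In \cite{dF18}, the invertibility of the canonical sheaf is used to show that the tangent
sheaf is locally free, so that a known case of the Zariski--Lipman conjecture applies. Our
starting point is closer to \cite{DGY16,Du17}. Those papers observe that a product of
$1$-forms vanishes to high order along the exceptional divisors of a resolution, and
conclude by known cases of Shokurov's conjecture on minimal discrepancies. We use no bound on
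discrepancies. The new observation is that, if products of $1$-forms generate the canonical
sheaf, then the differentials of the $1$-forms vanish to at least twice the order that the
forms have in common. The forms can therefore be integrated approximately, and their
approximate primitives generate the conormal bundle of a suitable exceptional divisor.
Smoothness then follows by a local version of the argument of Kobayashi and Ochiai
\cite{KO73} characterizing projective space. The resulting criterion,
Theorem~\ref{th:local}, holds for all normal singularities, isolated or not.

A related problem is to recognize smooth points from their links. Mumford \cite{Mum61} solved
it for surfaces by topology. In higher dimension it has been approached through the contact
structure \cite{McL16} and the CR structure \cite{dFT17}, and de~Fernex
\cite[Theorem~4.5]{dF18} proved that a normal isolated singularity is a smooth point if its
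link can be joined to the standard sphere by CR deformations along which $g^{(\wedge^n1)}$
and $\dim H^{0,1}_\KR$ stay constant. It turns out that no deformation is needed, and that the
link need not be assumed to be a sphere.

\begin{introtheorem}
\label{th:link}
Let $(X,x)$ be a normal germ of dimension $n\ge3$ that is smooth away from $x$, and let $M$
be a link of $(X,x)$ with its induced CR structure. Then $X$ is smooth at $x$ if and only if
$b_1(M)=0$ and $g^{(\wedge^n1)}(M)=0$.
\end{introtheorem}

Both integers are independent of the embedding and of the radius used to form the link. By
Theorem~\ref{th:examples}, neither the condition on the Betti number nor the assumption
$n\ge3$ can be removed.

\section{Preliminaries}

We refer to \cite{Tan75} and \cite[Section~2]{DGY16} for CR geometry. The holomorphic
tangent bundle of $M$ is $\widehat T(M)=\C T(M)/T_{0,1}(M)$, and $\Gamma_h$ denotes the
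global sections satisfying the tangential Cauchy--Riemann equations. The group
$H^{0,1}_\KR(M)$ consists of the $\bar\partial_b$-closed $(0,1)$-forms modulo the
$\bar\partial_b$-exact ones. One calls $M$ Calabi--Yau if $\wedge^n\widehat T(M)^*$ has a
holomorphic section without zeros.

For a normal complex space $X$, we write $\Om^{[p]}_X=(\Om^p_X)^{**}$. Its sections are the
holomorphic $p$-forms on the smooth locus. CR geometry enters our proofs only through the
following two formulas, in which $M$, $V$ and $\wt V$ are as in the introduction.

\begin{lemma}[{\cite[Lemma~4.7]{DGY16}, \cite[Lemma~3.1]{dF18}}]
\label{lem:g}
For $2\le p\le n$,
\[
g^{(\wedge^p1)}(M)=\sum_{x\in\wt V}\dim\coker\big(\wedge^p\Om^{[1]}_{\wt V,x}\to
\Om^{[p]}_{\wt V,x}\big).
\]
\end{lemma}

\begin{lemma}
\label{lem:KR}
If $n\ge3$ and $\pi\colon Y\to\wt V$ is a resolution of singularities, then
\[
\dim H^{0,1}_\KR(M)=\sum_{x\in\wt V}\dim H^2_{\{x\}}(\O_{\wt V})
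=\sum_{x\in\wt V}\dim(R^1\pi_*\O_Y)_x.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem~B]{Yau81}, $\dim H^{0,1}_\KR(M)=\sum_{v\in V}\dim H^2_{\{v\}}(\O_V)$.
Normalization changes the structure sheaf by a sheaf of finite length, so it does not change
this sum. For the second equality we may assume that $\pi$ is an isomorphism over the smooth
locus, and we replace $\wt V$ by a small Stein neighborhood of a singular point $x$. Put
$E=\pi^{-1}(x)$. Then $H^2_{\{x\}}(\O_{\wt V})=H^1(Y\setminus E,\O_Y)$. This group equals
$H^1(Y,\O_Y)$, because $H^i_E(Y,\O_Y)=0$ for $i<n$ by the dual form of the
Grauert--Riemenschneider theorem \cite{Kar86}.
\end{proof}

For the rest of this section, $(X,x)$ is a normal germ of dimension $n\ge2$ with maximal
ideal $\fm$. The singularity need not be isolated, and we shrink $X$ around $x$ whenever
necessary. A \emph{model} of $(X,x)$ is a projective bimeromorphic morphism
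$\pi\colon Y\to X$ from a complex manifold such that $E=\pi^{-1}(x)_{\mathrm{red}}$ is a
simple normal crossing divisor. Then $E$ is connected and its components are smooth
projective varieties. We regard $Y$ as a germ along $E$, so that $H^i(Y,\cF)$ means
$(R^i\pi_*\cF)_x$. The modules $H^0(Y,\Om^p_Y)\subset\Om^{[p]}_{X,x}$ do not depend on the
model. We write $\om_Y=\Om^n_Y$.

Besides Hironaka's theorems, we will use three standard results.
\begin{itemize}
\item \emph{Extension} \cite[Theorem~1.3]{vSS85}. If $X$ is smooth away from $x$ and
$p\le n-2$, then $\Om^{[p]}_{X,x}=H^0(Y,\Om^p_Y)$.
\item \emph{Relative Kawamata--Viehweg vanishing} \cite[Theorem~3.7]{Nak87}. If a line bundle
$\mathcal L$ on $Y$ has nonnegative degree on all curves contracted by $\pi$, then
$H^i(Y,\om_Y\otimes\mathcal L)=0$ for $i>0$.
\item \emph{Formal functions} \cite[Chapter~III]{BS76}. If $W\to X$ is proper and $\cF$ is
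coherent on $W$, then the completion of $H^i(W,\cF)$ is
$\varprojlim H^i(W,\cF/\fm^k\cF)$, and the submodules $H^0(W,\fm^k\cF)$ define the
$\fm$-adic topology of $H^0(W,\cF)$.
\end{itemize}

Given an effective divisor $D$ on a model $Y$ with support equal to $E$, we set
\[
\Om^p_Y\tw D:=\Om^p_Y(\log E)\otimes\O_Y(-D)\subset\Om^p_Y.
\]
These sheaves form a subcomplex of the de Rham complex, with $\Om^0_Y\tw D=\O_Y(-D)$ and
$\Om^n_Y\tw D=\om_Y(E-D)$. The wedge product sends $\Om^p_Y\tw D\times\Om^{p'}_Y\tw{D'}$ to
$\Om_Y^{p+p'}\tw{D+D'}$. If $\mu\colon Y'\to Y$ is a morphism of models, then sections of
$\Om^p_Y\tw D$ pull back to sections of $\Om^p_{Y'}\tw{\mu^*D}$. The next lemma is well known
(compare \cite[\S2]{EV92}).

\begin{lemma}
\label{lem:Poincare}
The complex $\Om^\bullet_Y\tw D$ is exact at every point $y\in E$. In particular, if
$f\in\O_{Y,y}$ satisfies $f(y)=0$ and $df\in\Om^1_Y\tw D_y$, then $f\in\O_Y(-D)_y$.
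\end{lemma}

\begin{proof}
Take coordinates centered at $y$ with $E=\{z_1\cdots z_r=0\}$, and let
$\xi=z_1\partial/\partial z_1$. Contraction with $\xi$ preserves the complex. The Lie
derivative $L_\xi=d\iota_\xi+\iota_\xi d$ kills the forms
$dz_1/z_1,\dots,dz_r/z_r,dz_{r+1},\dots,dz_n$ and multiplies a monomial $z^a$ by $a_1$. Since
$a_1\ge1$ for every monomial in $\O_Y(-D)_y$, the map $L_\xi$ is an automorphism of the complex
of stalks. As it is homotopic to zero, this complex is exact. For the last assertion, write
$df=df'$ with $f'\in\O_Y(-D)_y$. Then $f-f'$ is constant and vanishes at $y$.
\end{proof}

\begin{definition}
We denote by $\cN\subset H^0(Y,\Om^1_Y)$ the $\O_{X,x}$-module of forms whose pull-back to
each component of $E$ is zero.
\end{definition}

In local coordinates one sees that $\cN=H^0(Y,\Om^1_Y\tw E)$. If $Y'\to Y$ is a morphism of
models, then every component of $E'$ maps into a component of $E$, and every component of $E$
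is dominated by one of $E'$. Hence $\cN$ does not depend on the model. It contains $dh$ for
every $h\in\O_{X,x}$.

\begin{lemma}
\label{lem:N}
We have $\cN=H^0(Y,\Om^1_Y)$ in each of the following cases:
\begin{enumerate}
\item $H^1(Y,\O_Y)=0$;
\item $X$ is smooth away from $x$, and its link $M$ has $b_1(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $H^1(E,\C)=0$. In case (1), the exponential sequence embeds $H^1(E,\Z)$
in $H^1(Y,\O_Y)$, because every unit of $\O_{X,x}$ has a logarithm. In case (2), choose a model
that is an isomorphism away from $x$, over a small conical neighborhood of $x$. Then $Y$
retracts onto $E$ and $Y\setminus E$ retracts onto $M$. The map
$\pi_1(Y\setminus E)\to\pi_1(Y)$ is onto since $E$ has real codimension two, so
$b_1(E)\le b_1(M)$.

Now let $\alpha\in H^0(Y,\Om^1_Y)$. Its pull-back $\alpha_i$ to a component $E_i$ is closed,
because $E_i$ is projective. Near $y\in E$, take on each $E_i$ through $y$ the primitive of
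$\alpha_i$ that vanishes at $y$. These functions agree on the intersections $E_i\cap E_j$, so
they define a continuous function on a neighborhood of $y$ in $E$. Two such functions differ
by a locally constant one. Since $H^1(E,\C)=0$, they can be adjusted to give a global
function. Thus $\alpha_i$ has a holomorphic primitive on the compact manifold $E_i$, and
$\alpha_i=0$.
\end{proof}

\section{Proofs of Theorems~\ref{th:Plateau} and~\ref{th:link}}

Both theorems will be deduced from the following local statement.

\begin{theorem}
\label{th:local}
Let $(X,x)$ be a normal germ of dimension $n\ge2$, and let $Y$ be a model. If the map
\begin{equation}
\label{eq:wedge}
\wedge^n\cN\to H^0(Y,\om_Y)
\end{equation}
is surjective, then $X$ is smooth at $x$.
\end{theorem}

In the next three lemmas we assume that \eqref{eq:wedge} is surjective, a condition that does
not depend on the model. We call a pair $(Y,D)$ \emph{admissible} if $Y$ is a model, $D$ is an
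effective divisor with support $E$, and
\[
\cN\subset H^0(Y,\Om^1_Y\tw D).
\]
For instance, $(Y,E)$ is always admissible.

\begin{lemma}
\label{lem:double}
If $(Y,D)$ is admissible, then $H^0(Y,\Om^2_Y)=H^0(Y,\Om^2_Y\tw{2D})$.
\end{lemma}

\begin{proof}
Let $\sigma\in H^0(Y,\Om^2_Y)$. As $\Om^2_Y\tw{2D}$ is locally free, it suffices to show that
$\sigma$ is a section of it at a general point of each component $F$ of $E$. Choose
$\alpha_1,\dots,\alpha_n\in\cN$ so that $\eta=\alpha_1\wedge\dots\wedge\alpha_n$ has the least
possible order of vanishing along $F$. Since \eqref{eq:wedge} is surjective, $\eta\ne0$ and no
element of $H^0(Y,\om_Y)$ has smaller order along $F$. Write
\[
\sigma=\sum_{i<j}c_{ij}\,\alpha_i\wedge\alpha_j
\]
with meromorphic coefficients. Then
\[
c_{ij}\,\eta=\pm\,\sigma\wedge\bigwedge_{k\ne i,j}\alpha_k\in H^0(Y,\om_Y),
\]
so $c_{ij}$ has no pole along $F$. Each $\alpha_i\wedge\alpha_j$ is a section of
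$\Om^2_Y\tw{2D}$, and the lemma follows.
\end{proof}

Let $(Y,D)$ be admissible, $\alpha\in\cN$ and $y\in E$. A \emph{$D$-primitive} of $\alpha$ at
$y$ is a germ $f\in\O_{Y,y}$ such that
\[
f(y)=0\quad\text{and}\quad\alpha-df\in\Om^1_Y\tw{2D}_y.
\]

\begin{lemma}
\label{lem:primitive}
Every $\alpha\in\cN$ has a $D$-primitive at every $y\in E$. It belongs to $\O_Y(-D)_y$ and is
unique modulo $\O_Y(-2D)_y$. The $D$-primitives of $\alpha$ define a global section $s_\alpha$
of the line bundle $\O_D(-D)=\O_Y(-D)/\O_Y(-2D)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:double}, $d\alpha$ is a closed section of $\Om^2_Y\tw{2D}$. By
Lemma~\ref{lem:Poincare}, $d\alpha=d\beta$ for some $\beta\in\Om^1_Y\tw{2D}_y$. Now
$\alpha-\beta$ is a closed element of $\Om^1_Y\tw D_y$, so by the same lemma it equals $df$
for some $f\in\O_Y(-D)_y$. This is a $D$-primitive. Uniqueness is the last assertion of
Lemma~\ref{lem:Poincare}, applied to $2D$. Since $f$ vanishes on $E$, it is a $D$-primitive at
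all nearby points of $E$ as well, and by uniqueness the classes of these germs glue.
\end{proof}

\begin{lemma}
\label{lem:free}
There is an admissible pair $(Y,Z)$ such that $\O_Z(-Z)$ is globally generated.
\end{lemma}

\begin{proof}
Call $y\in E$ a \emph{base point} of an admissible pair $(Y,D)$ if none of the sections
$s_\alpha$ generates $\O_D(-D)$ at $y$. We will find a pair without base points.

Given $(Y,D)$, the sections $s_\alpha$ generate a coherent subsheaf of $\O_D(-D)$. Its inverse
image in $\O_Y(-D)$ is an ideal $\cI$, generated at each point of $E$ by $\O_Y(-2D)$ and the
$D$-primitives of the elements of $\cN$. Choose a morphism of models $\mu\colon Y'\to Y$ such
that $\cI\O_{Y'}=\O_{Y'}(-D')$ for a divisor $D'$. Then
\[
\mu^*D\le D'\le2\mu^*D.
\]
The pair $(Y',D')$ is admissible. Indeed, locally any $\alpha\in\cN$ is of the form $df+\beta$
with $f\in\cI$ and $\beta\in\Om^1_Y\tw{2D}$, and both terms pull back to sections of
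$\Om^1_{Y'}\tw{D'}$. We claim:
\begin{itemize}
\item[$(*)$] if $y'$ is a base point of $(Y',D')$, then $D'=2\mu^*D$ near $y'$, and
$y=\mu(y')$ is a base point of $(Y,D)$.
\end{itemize}
Suppose that the germs of $D'$ and $2\mu^*D$ at $y'$ are different. Then
\begin{equation}
\label{eq:deep}
\O_{Y'}(-2\mu^*D)_{y'}\subset\fm_{y'}\cdot\O_{Y'}(-D')_{y'}.
\end{equation}
By the definition of $\cI$, there are therefore a form $\alpha\in\cN$ and a $D$-primitive $f$
of $\alpha$ at $y$ such that $\mu^*f$ generates $\O_{Y'}(-D')_{y'}$. Let $f'$ be a
$D'$-primitive of $\alpha$ at $y'$. Since $2D'\ge2\mu^*D$, we have
\[
d(f'-\mu^*f)=\mu^*(\alpha-df)-(\mu^*\alpha-df')\in\Om^1_{Y'}\tw{2\mu^*D}_{y'}.
\]
By Lemma~\ref{lem:Poincare}, $f'-\mu^*f$ lies in $\O_{Y'}(-2\mu^*D)_{y'}$, and by
\eqref{eq:deep} the germ $f'$ also generates $\O_{Y'}(-D')_{y'}$. So $y'$ is not a base point,
which proves the first part of $(*)$. The second part follows from the first, because
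$D'=\mu^*D$ near $y'$ if $y$ is not a base point.

Start from a model $Y_0$ with $D_0=E$, and iterate the construction to obtain admissible pairs
$(Y_k,D_k)$ with morphisms $\mu_k\colon Y_k\to Y_0$. By $(*)$ and induction,
\[
D_k=2^k\mu_k^*D_0\quad\text{near every base point of $(Y_k,D_k)$}.
\]
On the other hand, every $h\in\fm$ is a $D_k$-primitive of $dh\in\cN$, so
$\fm\O_{Y_k}\subset\O_{Y_k}(-D_k)$. Fix $m$ such that $\O_{Y_0}(-mD_0)\subset\fm\O_{Y_0}$. Then
$D_k\le m\,\mu_k^*D_0$ for all $k$. Hence $(Y_k,D_k)$ has no base points once $2^k>m$.
\end{proof}

At this stage we do not know that the sections of $\O_Z(-Z)$ come from functions on $X$. The
following criterion does not require this.

\begin{proposition}
\label{prop:criterion}
Let $Y$ be a model of a normal germ $(X,x)$ of dimension $n\ge2$, and let $Z$ be an effective
divisor with support $E$. Suppose that $L=\O_Z(-Z)$ is globally generated and that
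\begin{equation}
\label{eq:order}
H^0(Y,\om_Y)=H^0(Y,\om_Y(E-nZ)).
\end{equation}
Then $X$ is smooth at $x$.
\end{proposition}

\begin{proof}
We view $Z$ as a projective Gorenstein scheme of pure dimension $n-1$, with dualizing sheaf
$\om_Z=\om_Y(Z)|_Z$. A curve contracted by $\pi$ is either contained in $E$ or disjoint from
it, so $\O_Y(-Z)$ has nonnegative degree on all such curves. Therefore $H^i(Y,\om_Y(-kZ))=0$
for $i>0$ and $k\ge0$. For $0\le k\le n-1$ we have $kZ\le nZ-E$, and \eqref{eq:order} gives
$H^0(Y,\om_Y(-kZ))=H^0(Y,\om_Y)$. From the exact sequences
\begin{equation}
\label{eq:ses}
0\to\om_Y(-kZ)\to\om_Y(-(k-1)Z)\to\om_Z\otimes L^k\to0
\end{equation}
we obtain
\begin{equation}
\label{eq:vanishing}
H^i(Z,\om_Z\otimes L^k)=0\quad\text{if $i>0$ and $k\ge1$, or if $i=0$ and $1\le k\le n-1$.}
\end{equation}

Choose sections $s_1,\dots,s_n$ of $L$ with no common zero. They define a morphism
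$\phi\colon Z\to P=\P^{n-1}$ with $\phi^*\O_P(1)=L$. For $k\gg0$ the sheaf
$(R^i\phi_*\om_Z)(k)$ is globally generated and its space of sections is
$H^i(Z,\om_Z\otimes L^k)$. Hence $R^i\phi_*\om_Z=0$ for $i>0$. Put
\[
\cU=\phi_*(\om_Z\otimes L^n),\qquad U=H^0(P,\cU)=H^0(Z,\om_Z\otimes L^n).
\]
By \eqref{eq:vanishing}, all cohomology groups of $\cU(-1),\dots,\cU(-(n-1))$ vanish, and so
does the higher cohomology of $\cU$. It follows that the evaluation map $U\otimes\O_P\to\cU$
is an isomorphism. This is the familiar description of Ulrich sheaves on projective space
\cite[Proposition~2.1]{ES03}: the cone of the evaluation map has no cohomology after twisting
by $\O_P(-j)$ for $0\le j\le n-1$, so it is zero because $\O_P,\dots,\O_P(n-1)$ generate the
derived category \cite{Bei78}.

Thus $H^{n-1-i}(Z,\om_Z\otimes L^{-k})=U\otimes H^{n-1-i}(P,\O_P(-n-k))$. Serre duality on $Z$
and on $P$ turns this into isomorphisms
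\begin{equation}
\label{eq:dual}
H^i(Z,L^k)\cong U^*\otimes H^i(P,\O_P(k))\qquad(i,k\in\Z).
\end{equation}
They are compatible with multiplication by $s_1,\dots,s_n$ and with the action of the ring
$B=H^0(Z,\O_Z)$. In particular $B\cong U^*$ as $B$-modules, so $B$ acts faithfully on $U$.

We claim that $B=\C$. Since $E$ is compact, connected and reduced, it suffices to show that an
element $b\in B$ vanishing on $E$ is zero. By \eqref{eq:ses} with $k=n$, each element of $U$
lifts to a section of $\om_Y(-(n-1)Z)$. By \eqref{eq:order}, the lift is a section of
$\om_Y(E-nZ)$. Its product with a local section of $\O_Y(-E)$ lies in $\om_Y(-nZ)$. So $bU=0$,
and $b=0$ as claimed.

Hence $\dim U=1$. By \eqref{eq:dual}, for every $k\ge0$ we have $H^1(Z,L^k)=0$, and the
monomials of degree $k$ in $s_1,\dots,s_n$ form a basis of $H^0(Z,L^k)$. The rings
$B_k=H^0(Y,\O_{kZ})$ therefore fit into exact sequences
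\[
0\to H^0(Z,L^k)\to B_{k+1}\to B_k\to0.
\]
By normality and the theorem on formal functions, $\widehat\O_{X,x}=\varprojlim B_k$. Lift
each $s_i\in H^0(Z,L)\subset B_2$ to an element $\hat s_i$ of this limit. By induction on $k$,
the substitution $t_i\mapsto\hat s_i$ induces isomorphisms
$\C[t_1,\dots,t_n]/(t_1,\dots,t_n)^k\cong B_k$. So $\widehat\O_{X,x}$ is a power series ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $(Y,Z)$ be as in Lemma~\ref{lem:free}. By admissibility, a product of $n$ elements of
$\cN$ is a section of $\Om^n_Y\tw{nZ}=\om_Y(E-nZ)$. These products generate $H^0(Y,\om_Y)$, so
\eqref{eq:order} holds and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Plateau}]
If $\wt V$ is smooth, both invariants vanish by Lemmas~\ref{lem:g} and~\ref{lem:KR}. Suppose
conversely that they vanish. Let $x$ be a point of $X=\wt V$, and let $Y$ be a model of
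$(X,x)$. By Lemma~\ref{lem:KR}, $H^1(Y,\O_Y)=0$. Since $n\ge3$, the extension theorem and
Lemma~\ref{lem:N}(1) give
\[
\Om^{[1]}_{X,x}=H^0(Y,\Om^1_Y)=\cN.
\]
By Lemma~\ref{lem:g}, the composite $\wedge^n\cN\to H^0(Y,\om_Y)\subset\Om^{[n]}_{X,x}$ is
surjective. Hence so is \eqref{eq:wedge}, and $X$ is smooth at $x$ by Theorem~\ref{th:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:link}]
At a smooth point, $M$ is diffeomorphic to a sphere and $g^{(\wedge^n1)}(M)=0$ by
Lemma~\ref{lem:g}. Conversely, if $b_1(M)=0$, then $\Om^{[1]}_{X,x}=\cN$ by the extension
theorem and Lemma~\ref{lem:N}(2). If also $g^{(\wedge^n1)}(M)=0$, then \eqref{eq:wedge} is
surjective by Lemma~\ref{lem:g}, and Theorem~\ref{th:local} applies.
\end{proof}

\begin{remark}
\label{rmk:CY}
Suppose that $n\ge3$ and $g^{(\wedge^n1)}(M)=0$. As observed in \cite{DGY16}, the extension
theorem for $1$-forms then implies that all sections of $\Om^{[n]}_{\wt V}$ extend to a
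resolution. Suppose moreover that $\Om^{[n]}_{\wt V}$ is invertible, which is the case if $M$
is Calabi--Yau \cite[Lemma~3.2]{dF18}. Then the singularities of $\wt V$ are canonical. Being
isolated, they are algebraic \cite[Theorem~3.8]{Art69}, and so they are rational by
\cite{Elk81}. Lemma~\ref{lem:KR} gives $H^{0,1}_\KR(M)=0$. In this way
Theorem~\ref{th:Plateau} contains the smoothness criteria of \cite{DGY16,Du17,dF18} for
$n\ge3$.
\end{remark}

Theorem~\ref{th:local} also has consequences for singularities that are not isolated.

\begin{corollary}
\label{cor:rational}
Let $X$ be a normal complex space of pure dimension $n\ge2$, with a resolution
$\pi\colon Y\to X$.
\begin{enumerate}
\item If $X$ has rational singularities, then its singular locus is the support of the
cokernel of $\wedge^n\Om^{[1]}_X\to\Om^{[n]}_X$.
\item In general, the singular locus of $X$ is the support of the cokernel of
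$\Om^n_X\to\pi_*\om_Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both maps are isomorphisms at smooth points. On a space with rational singularities,
reflexive forms extend to a resolution \cite[Corollary~1.8]{KS21}, so $\Om^{[1]}_{X,x}=\cN$
at every point by Lemma~\ref{lem:N}(1). On any $X$, the image of $\Om^1_{X,x}$ lies in $\cN$.
In either case, surjectivity at $x$ implies that \eqref{eq:wedge} is surjective.
\end{proof}

For surfaces, (1) is the theorem of Du and Gao \cite{DG14}. For Cohen--Macaulay varieties, and
with the dualizing sheaf in place of its subsheaf $\pi_*\om_Y$, statement (2) is due to Kunz
and Waldi \cite{KW88}.

\section{Proof of Theorem~\ref{th:examples}}

By Lemma~\ref{lem:g}, we need normal isolated singularities at which every reflexive form of
positive degree is a sum of products of reflexive $1$-forms. For $n\ge3$ these will come from
a $1$-form that is nonzero on the exceptional set, and for $n=2$ from $1$-forms with poles
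along it.

\begin{proposition}
\label{prop:cone}
Let $n\ge3$, let $A\subset\P^2$ be a smooth cubic, and let $X\subset\C^{3(n-1)}$ be the affine
cone over the Segre embedding of $A\times\P^{n-2}$. Then $X$ is normal of dimension $n$, its
vertex is an isolated singular point, and $\wedge^p\Om^{[1]}_X\to\Om^{[p]}_X$ is surjective for
all $p\ge1$. For a resolution $\pi\colon Y\to X$, the sheaf $R^1\pi_*\O_Y$ has length one.
\end{proposition}

\begin{proof}
We may work with algebraic varieties. Let $T=\C^{n-1}$, and let $Y$ be the total space of
$\O_A(-1)\otimes T^*$. The natural map $\pi\colon Y\to X$ is proper, contracts the zero
section, and is an isomorphism elsewhere. For $p\ge0$,
\[
H^0(Y,\Om^p_{Y/A})=\bigoplus_{k\ge0}H^0(A,\O_A(k+p))\otimes\Sym^kT\otimes\wedge^pT.
\]
The linear functions on $X$ form the space $H^0(A,\O_A(1))\otimes T$, and
$H^0(A,\O_A(1))^{\otimes m}\to H^0(A,\O_A(m))$ is onto for every $m\ge0$. It follows that
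$H^0(Y,\Om^p_{Y/A})$ is spanned by the images of the forms
\begin{equation}
\label{eq:linear}
\ell_1\cdots\ell_k\,d\ell_{k+1}\wedge\dots\wedge d\ell_{k+p},\qquad\ell_i\text{ linear}.
\end{equation}
For $p=0$ this says that $\pi_*\O_Y=\O_X$, so $X$ is normal. The vertex is singular because
the cone $X$ spans a space of dimension $3(n-1)>n$. Moreover,
\[
H^1(Y,\O_Y)=\bigoplus_{k\ge0}H^1(A,\O_A(k))\otimes\Sym^kT=\C.
\]

The zero section has codimension $n-1\ge2$, so $H^0(X,\Om^{[p]}_X)=H^0(Y,\Om^p_Y)$. Let $\tau$
be the pull-back of a nowhere vanishing $1$-form on $A$. The exact sequence
\[
0\to\Om^{p-1}_{Y/A}\xrightarrow{\ \tau\wedge\ }\Om^p_Y\to\Om^p_{Y/A}\to0
\]
shows that every $p$-form on $Y$ can be written as $\beta+\tau\wedge\gamma$, where $\beta$ and
$\gamma$ are sums of forms \eqref{eq:linear} of degrees $p$ and $p-1$. This is a sum of
products of $1$-forms.
\end{proof}

\begin{remark}
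Theorem~A of \cite{DGY16} says that $\wt V$ has rational singularities if $n\ge3$ and
$g^{(\wedge^n1)}(M)=0$. What is proved there is the vanishing of the geometric genus, that is,
weak rationality in the sense of \cite[Appendix~A]{KS21}. Proposition~\ref{prop:cone} shows
that the vanishing of all the sheaves $R^i\pi_*\O_Y$, $i>0$, does not follow.
\end{remark}

A surface example cannot be quasi-homogeneous, by \cite{DY12}. We therefore perturb the gluing
of a neighborhood of a negative curve, construct the required forms to finite order, and lift
them by a vanishing theorem. The same general scheme is applied to vector fields in
\cite{OAI26}.

\begin{proposition}
\label{prop:surface}
There is a normal surface singularity $(X,x)$ such that
$\wedge^2\Om^{[1]}_{X,x}\to\Om^{[2]}_{X,x}$ is surjective, and such that the exceptional set of
the minimal resolution consists of a smooth rational $(-8)$-curve and twelve disjoint smooth
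rational $(-2)$-curves, each meeting it transversally at one point.
\end{proposition}

\begin{proof}
\emph{Step 1: the surface.} Set
\[
\rho=\frac{1+\sqrt3}2,\qquad c=2\rho+2,\qquad b=\frac{c-1}2,\qquad F=w^{12}-1,
\]
so that $2\rho(\rho-1)=1$. Consider the surfaces
\[
W_1=\{(w,y,z)\in\C^3\mid z^2=Fy,\ |w|<3\},\qquad W_2=\{(u,v)\in\C^2\mid|u|<1/2\}
\]
and the discs $C_1=\{y=z=0\}\subset W_1$ and $C_2=\{v=0\}\subset W_2$. Over the annulus
$2<|w|<3$, the functions $w$ and $q=z/w^2$ are coordinates on $W_1$. Glue neighborhoods of
$C_1$ and $C_2$ along this annulus by
\begin{equation}
\label{eq:glue}
u=w^{-1}e^{-q-bq^2},\qquad v=u^2qe^{cq}.
\end{equation}
We obtain a germ of normal surface $W$ along the curve $C=C_1\cup C_2\cong\P^1$. Its
singularities are twelve nodes, at the zeros of $F$ on $C_1$. Near each of them $W$ is the
quotient of the $(s,t)$-plane by $\pm1$, with $F=s^2$, $z=st$ and $y=t^2$. We put
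$\lambda=dy/2y$, so that $\lambda=dt/t$ near the nodes.

For $k\in\Z$, let $\cF^p_k$ be the reflexive sheaf on $W$ that agrees with
$\Om^p_W(\log C)(-kC)$ on the smooth locus, and let $\cG^p_k=\cF^p_k/\cF^p_{k+1}$. At a node,
$\cF^p_k$ consists of the invariant $p$-forms in $ds$ and $dt/t$ with coefficients in
$t^k\C\{s,t\}$. It follows that $\cG^0_k$ and $\cG^2_k$ are line bundles on $C$ and that there
are exact sequences
\[
0\to\cH_k\to\cG^1_k\to\cG^0_k\to0,
\]
with the following generators. The degrees are computed from the relations $u=1/w$ and
$v=z/w^4$, which hold to leading order.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{generator on }C_1&\text{generator on }C_2&\text{degree}\\\hline
\cG^0_k&z^kF^{-\lfloor k/2\rfloor}&v^k&12\lfloor k/2\rfloor-4k\\
\cH_k&z^kF^{-\lceil k/2\rceil}dw&v^kdu&12\lceil k/2\rceil-4k-2\\
\cG^2_k&z^kF^{-\lceil k/2\rceil}dw\wedge\lambda&v^{k-1}du\wedge dv&12\lceil k/2\rceil-4k-2
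\end{array}
\]

The divisor $2C$ is Cartier and $\O_W(-2C)|_C=\cG^0_2$ has degree $4$, so $C^2=-2$. After the
nodes are resolved, the strict transform of $C$ has self-intersection $-2-12/2=-8$, and we get
the configuration in the statement. It is negative definite. By Grauert's criterion
\cite{Gra62}, $C$ contracts to a point $x$ of a normal surface $X$. This point is singular,
since the configuration contains no $(-1)$-curve.

The table shows that $\deg\cG^0_k\ge0$ for $k\ge2$ and $\deg\cH_k\ge0$ for $k\ge1$. So
$H^1(C,\cG^p_k)=0$ for $p=0,1$ and $k\ge2$. Since $\cF^p_{k+2l}=\O_W(-2lC)\cdot\cF^p_k$, the
theorem on formal functions gives
\begin{equation}
\label{eq:H1}
H^1(W,\cF^p_k)=0\qquad(p=0,1,\ k\ge2).
\end{equation}

\emph{Step 2: three $1$-forms.} Consider the following sections of $\cF^1_{-1}$ on $W_1$:
\[
\gamma_0=\frac{dw}z,\qquad\gamma_1=\frac{w\,dw}z+\rho\lambda,\qquad
\gamma_2=\frac{w^2dw}z+w\lambda+(5-c)\,dw.
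\]
We claim that there are $\alpha_0,\alpha_1,\alpha_2\in H^0(W,\cF^1_{-1})$ such that
$\alpha_j-\gamma_j$ is a section of $\cF^1_1$ along $C_1$.

Put $\delta=dw/w$. Along the annulus, $\cF^1_2$ is generated by $q^2\delta$ and $q\,dq$. Call
a form defined along the annulus \emph{negligible} if, modulo $\cF^1_2$, it equals
\[
a_1(w)\,\delta+a_2(w)\,dq+a_3(w)\,q\delta,
\]
where $a_1,a_2$ are holomorphic for $2<|w|\le\infty$ and vanish to order at least two at
$\infty$, and $a_3$ is holomorphic on the annulus. We write $\equiv$ for equality up to
negligible forms. The form
\[
-a_1(1/u)\,\frac{du}u+\big(a_2(1/u)-a_1(1/u)\big)\,\frac{dv}{u^2}
\]
is holomorphic on $W_2$. By \eqref{eq:glue}, it differs from $a_1\delta+a_2\,dq$, modulo
$\cF^1_2$, by a multiple of $q\delta$, that is, by a section of $\cH_1$ over the annulus. Since
$H^1(C,\cH_1)=0$, we conclude that every negligible form is, modulo $\cF^1_2$, the sum of a
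section of $\cF^1_1/\cF^1_2$ over $C_1$ and a section of $\cF^1_0/\cF^1_2$ over $C_2$.

For $j=0,1,2$, let $\theta_j=-u^{2-j}du/v$, a section of $\cF^1_{-1}$ on $W_2$. By
\eqref{eq:glue},
\[
\theta_j=w^{j-1}q^{-1}\big(1+(j-1-c)q+O(q^2)\big)\big(\delta+(1+2bq)\,dq\big).
\]
Expanding this with $2b=c-1$, and differentiating \eqref{eq:glue}, we find
\begin{align*}
\theta_j&\equiv w^{j-1}\big(\delta/q+(j-1-c)\,\delta+dq/q+(j-2)\,dq\big),\\
dv/v&\equiv dq/q-2\delta+(c-2)\,dq,\\
u\,dv/v&\equiv w^{-1}\big(dq/q-2\delta+(c-3)\,dq\big),\\
du&\equiv-w^{-1}(\delta+dq).
\end{align*}
We also have $\delta/q=w\,dw/z$ and $dq/q=\lambda+4\delta+6\delta/F$, and the forms $\delta/F$
and $w\delta/F$ are negligible. Using $c=2\rho+2$ and $2\rho(\rho-1)=1$, we get
\begin{align*}
\theta_0-u\,dv/v+(1-c)\,du&\equiv w^{-1}\delta/q=\gamma_0,\\
\theta_1+(\rho-1)\,dv/v&\equiv\delta/q+\rho\,(dq/q-4\delta)+\big(2\rho(\rho-1)-1\big)\,dq
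\equiv\gamma_1,\\
\theta_2&\equiv w\big(\delta/q+(1-c)\,\delta+dq/q\big)\equiv\gamma_2.
\end{align*}
The left-hand sides are sections of $\cF^1_{-1}$ on $W_2$. Hence, after a correction by a
section of $\cF^1_1/\cF^1_2$ over $C_1$, each $\gamma_j$ extends to a global section of
$\cF^1_{-1}/\cF^1_2$. By \eqref{eq:H1}, this section lifts to the desired form $\alpha_j$.

\emph{Step 3: generation.} The $\alpha_j$ are holomorphic on $W\setminus C$, so they belong to
$\Om^{[1]}_{X,x}$. Let $J\subset\Om^{[2]}_{X,x}$ be the submodule generated by their products.
Put $\eta=z^{-1}dw\wedge\lambda$. Along $C_1$ and modulo $\cF^2_0$, we have
\[
\alpha_0\wedge\alpha_1=\rho\,\eta,\qquad\alpha_0\wedge\alpha_2=w\,\eta,\qquad
\alpha_1\wedge\alpha_2=(1-\rho)\,w^2\eta.
\]
So these products are sections of $\cF^2_{-1}$. As $\cG^2_{-1}$ has degree $2$ and
$\rho\ne0,1$, their classes form a basis of $H^0(C,\cG^2_{-1})$.

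Every element of $\Om^{[2]}_{X,x}$ is meromorphic along $C$, because a power of $\fm$
multiplies it into the image of $\Om^2_{X,x}$. The degree of $\cG^2_k$ is negative for $k\le-2$
and for $k=0$. Therefore
\[
\Om^{[2]}_{X,x}=H^0(W,\cF^2_{-1})=J+H^0(W,\cF^2_1).
\]
Let $k\ge1$. By the table, multiplication $\cG^0_{k+1}\otimes\cG^2_{-1}\to\cG^2_k$ is an
isomorphism, and both factors have nonnegative degree on $C\cong\P^1$. Hence
\[
H^0(C,\cG^0_{k+1})\otimes H^0(C,\cG^2_{-1})\to H^0(C,\cG^2_k)
\]
is onto. By \eqref{eq:H1}, the sections of $\cG^0_{k+1}$ lift to functions on $X$. Thus
$H^0(W,\cF^2_k)\subset J+H^0(W,\cF^2_{k+1})$, and by induction
$\Om^{[2]}_{X,x}=J+H^0(W,\cF^2_k)$ for all $k\ge1$. For large $k$, the theorem on formal
functions gives $H^0(W,\cF^2_k)\subset\fm\,\Om^{[2]}_{X,x}$. So $J=\Om^{[2]}_{X,x}$ by
Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
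Take the singularity of Proposition~\ref{prop:cone} if $n\ge3$ and that of
Proposition~\ref{prop:surface} if $n=2$, and let $M$ be its intersection with a small sphere in
some embedding. Lemma~\ref{lem:g} gives $g^{(\wedge^p1)}(M)=0$ for $2\le p\le n$. If $n\ge3$,
then $\dim H^{0,1}_\KR(M)=1$ by Lemma~\ref{lem:KR}. If $n=2$, the exceptional set is a tree of
rational curves, so $M$ is a rational homology sphere.
\end{proof}

\begin{thebibliography}{DGY16}

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete
local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BS76]{BS76} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic
methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[Bei78]{Bei78} A.~A. Beilinson, \emph{Coherent sheaves on $\P^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

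\bibitem[dF18]{dF18} T.~de~Fernex, \emph{Smooth solutions to the complex Plateau problem},
arXiv:1801.00503.

\bibitem[dFT17]{dFT17} T.~de~Fernex and Y.-C. Tu, \emph{Towards a link theoretic
characterization of smoothness}, arXiv:1608.08510.

\bibitem[Du17]{Du17} R.~Du, \emph{Smooth solution to higher dimensional complex Plateau
problem}, arXiv:1712.03820.

\bibitem[DG14]{DG14} R.~Du and Y.~Gao, \emph{New invariants for complex manifolds and rational
singularities}, Pacific J. Math. \textbf{269} (2014), 73--97.

\bibitem[DGY16]{DGY16} R.~Du, Y.~Gao, and S.~S.-T. Yau, \emph{On higher dimensional complex
Plateau problem}, Math. Z. \textbf{282} (2016), 389--403.

\bibitem[DY12]{DY12} R.~Du and S.~S.-T. Yau, \emph{Kohn--Rossi cohomology and its application
to the complex Plateau problem, III}, J. Differential Geom. \textbf{90} (2012), 251--266.

\bibitem[ES03]{ES03} D.~Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via
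exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003),
537--579.

\bibitem[Elk81]{Elk81} R.~Elkik, \emph{Rationalit\'e des singularit\'es canoniques}, Invent.
Math. \textbf{64} (1981), 1--6.

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV
Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[Gra62]{Gra62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische
Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[HL75]{HL75} F.~R. Harvey and H.~B. Lawson, \emph{On boundaries of complex analytic
varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem[HL00]{HL00} F.~R. Harvey and H.~B. Lawson, \emph{Addendum to Theorem 10.4 in
``Boundaries of analytic varieties''}, arXiv:math/0002195.

\bibitem[Kar86]{Kar86} U.~Karras, \emph{Local cohomology along exceptional sets}, Math. Ann.
\textbf{275} (1986), 673--682.

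\bibitem[KS21]{KS21} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the
regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc.
\textbf{34} (2021), 315--368.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective
spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[KW88]{KW88} E.~Kunz and R.~Waldi, \emph{Regular differential forms}, Contemp. Math.,
vol.~79, Amer. Math. Soc., 1988.

\bibitem[McL16]{McL16} M.~McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated
singularity}, Invent. Math. \textbf{204} (2016), 505--594.

\bibitem[Mum61]{Mum61} D.~Mumford, \emph{The topology of normal singularities of an algebraic
surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Nak87]{Nak87} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of
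complex varieties}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math., vol.~10,
North-Holland, 1987, 551--590.

\bibitem[OAI26]{OAI26} OpenAI, \emph{A singular normal affine surface with free tangent sheaf},
preprint dated September 23, 2026, available at \texttt{github.com/openai/math}.

\bibitem[vSS85]{vSS85} D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic
differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg
\textbf{55} (1985), 97--110.

\bibitem[Tan75]{Tan75} N.~Tanaka, \emph{A differential geometric study on strongly
pseudo-convex manifolds}, Lectures in Mathematics, Kyoto University, no.~9, Kinokuniya, 1975.

\bibitem[Yau81]{Yau81} S.~S.-T. Yau, \emph{Kohn--Rossi cohomology and its application to the
complex Plateau problem, I}, Ann. of Math. \textbf{113} (1981), 67--110.

\end{thebibliography}

\end{document}
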